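\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cp}{Cap}

\title{KPZ for capacities and covering numbers\\
in the geometry of multiplicative cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Schramm found how the Hausdorff dimension of a set changes when
$[0,1]$ is given the random metric of a multiplicative cascade. We show that
their relation already holds for capacities: the expected $s$-capacity of a
Borel set in the random metric is comparable to its Euclidean capacity at the
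KPZ exponent. The cascade may be subcritical or critical, and no negative
moments are needed. For subcritical cascades whose weight has an integrable
logarithm, we also determine the exponential order of the covering numbers of
an arbitrary set. This gives its box and packing dimensions, and the best
possible replacement for the KPZ formula for upper box and packing dimension.
\end{abstract}

\section{Introduction}

The formula of Knizhnik, Polyakov and Zamolodchikov~\cite{KPZ} predicts how the
size of a fractal changes when Euclidean geometry is replaced by a random one.
Rigorous versions were given by Duplantier and Sheffield~\cite{DS} for Liouville
measure, by Benjamini and Schramm~\cite{BS} for multiplicative cascades, and by
Rhodes and Vargas~\cite{RV} for log-infinitely divisible measures.

A cascade with weight $W$ defines a random metric $\rho$ on $[0,1]$. The theorem
of~\cite{BS} states that the Hausdorff dimensions $\zeta_0$ and $\zeta$ of a
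deterministic set, in the Euclidean metric and in $\rho$, a.s.\ satisfy
\begin{equation}\label{e.kpz}
\zeta_0=\phi(\zeta),\qquad\text{where}\qquad \phi(s):=s-\log_2\E[W^s].
\end{equation}
It assumes that the cascade is subcritical and that $\E[W^{-s}]<\infty$ for
$0\le s<1$. Barral, Kupiainen, Nikula, Saksman and Webb~\cite{BKNSW} reached the
critical case, and needed negative moments only of orders below $1/2$. See
\cite{Jin,DRSV} for extensions to other processes.

A dimension formula does not tell what happens at the critical exponent of a
set. Our first result, Theorem~\ref{t.cap}, does. It says that
\[
\E\bigl[\Cp_s(K;\rho)\bigr]\asymp\Cp_{\phi(s)}(K),
\]
uniformly over Borel sets $K$, and that a.s.\ the two capacities vanish
together. There is no assumption on the lower tail of $W$. In particular, the
negative moment hypotheses of \cite{BS,BKNSW} can be deleted. The argument
of~\cite{BS} gives one of the two implications, that positive Euclidean capacity
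yields positive $\rho$-capacity, when $\E[W^{-s}]<\infty$. To our knowledge the
converse is new even for lognormal weights.

Falconer and Troscheit~\cite{FT} discovered that~\eqref{e.kpz} fails for box
dimension. They computed the answer for sequences such as $\{j^{-p}\}$, assuming
all positive moments and some negative moment, and gave upper and lower bounds
for general sets. Our second result, Theorem~\ref{t.box}, is an exact formula
for every set, and it covers packing dimension as well. It improves the general
lower bound of~\cite{FT} to the optimal one, and shows that their sequences are
extremal.

Both results have Brownian counterparts: the capacity theorem for images
in~\cite{Kah}, and Xiao's packing dimension formula~\cite{Xiao}. For electrical
networks on trees, exponents of the type~\eqref{e.kpz} appear in the work of
Lyons and Pemantle~\cite{LP}. From~\cite{BS} we take the tilted measure used for
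the lower bound on capacity, the proof that it is nonzero, and the device of
halving a negative exponent by a geometric mean. The new point is that
estimates for individual pairs of points are replaced by estimates in $\ell^2$
over each dyadic generation. The variational problem in Theorem~\ref{t.box} is
modelled on the generalized random energy model~\cite{Der}, and its proof uses
Bourgain's decomposition of a tree into regular pieces (see~\cite{KS}).

Section~\ref{s.setup} defines the metric. Capacities are treated in
Section~\ref{s.cap} and covering numbers in Section~\ref{s.box}. The appendix
contains background facts, which are essentially known, in the form in which we
use them.

\section{Setup}\label{s.setup}

Let $\II_n$ be the partition of $[0,1]$ into dyadic intervals of length
$2^{-n}$, closed on the left and, except for the last, open on the right. Put
$\II:=\bigcup_n\II_n$. Write $I^-,I^+$ for the halves of $I$, and $I_n(x)$ for
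the interval of $\II_n$ containing $x$.

Let $W>0$ be a nonconstant random variable of mean $1$, and let $W_I$,
$I\in\II$, be independent copies of it. Let $\FF_n$ be generated by the $W_I$
with $|I|>2^{-n}$. Set
\[
Q_I:=\prod_{J\in\II,\ J\supsetneq I}\frac{W_J}2,\qquad
\ell_n:=\sum_{I\in\II_n}Q_I .
\]
Thus $\E[Q_I^s]=|I|^{\phi(s)}$, and siblings have the same value of $Q$. We
always assume one of the following.
\begin{itemize}
\item \emph{Subcritical case}: $\E[W\log_2W]<1$. Then $\ell:=\lim\ell_n$ exists
and is positive a.s., and $\E[\ell]\le1$; see \cite{KP,BS}.
\item \emph{Critical case}: $\E[W\log_2W]=1$ and $\E[W\log^2W]<\infty$. Then
$\sqrt n\,\ell_n$ converges in probability to a limit $\ell\in(0,\infty)$.
This is due to A\"\i d\'ekon and Shi~\cite{AS}; see \cite[Section 3]{BKNSW} for
this form.
\end{itemize}
Let $\ell_I$ be the same limit formed from the weights $W_J$, $J\subset I$. Then
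$\ell_I=W_I(\ell_{I^-}+\ell_{I^+})/2$, so $\mu(I):=Q_I\ell_I$ is additive. The
following lemma is proved in the appendix.

\begin{lemma}\label{l.bg}
We have $\E[\ell^p]<\infty$ for $0<p<1$. As $n\to\infty$,
$\max_{I\in\II_n}\mu(I)\to0$ a.s.\ and $\max_{I\in\II_n}Q_I\to0$ in probability.
\end{lemma}

Hence $\mu$ extends to a measure with full support and no atoms. Put
$F(x):=\mu[0,x]$ and $\rho(x,y):=|F(x)-F(y)|$. The function $\phi$ is continuous
and strictly concave on $[0,1]$, with $\phi(0)=0$, $\phi(1)=1$ and
$\phi'(1-)=1-\E[W\log_2W]\ge0$. It is therefore an increasing bijection of
$[0,1]$.

Energy and capacity are defined by
\[
\EE_s(\nu;\rho):=\iint\frac{d\nu(x)\,d\nu(y)}{\rho(x,y)^s},\qquad
\Cp_s(K;\rho):=\sup_\nu\frac1{\EE_s(\nu;\rho)},
\]
where $\nu$ runs over probability measures with compact support in $K$. We omit
$\rho$ when the metric is Euclidean. For Borel $K$, the level sets
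$\{\Cp_s(K;\rho)>a\}$ are projections of Borel sets, and so are measurable in
the completed probability space.

\section{Capacity and Hausdorff dimension}\label{s.cap}

\begin{theorem}\label{t.cap}
For every $s\in(0,1)$ there is a constant $C$, depending only on $s$ and the law
of $W$, such that every Borel set $K\subset[0,1]$ satisfies
\[
C^{-1}\Cp_{\phi(s)}(K)\le\E\bigl[\Cp_s(K;\rho)\bigr]\le C\Cp_{\phi(s)}(K).
\]
If $\Cp_{\phi(s)}(K)>0$, then $\Cp_s(K;\rho)>0$ a.s. Consequently, the Hausdorff
dimensions $\zeta_0$ of $K$ and $\zeta$ of $(K,\rho)$ satisfy
$\zeta_0=\phi(\zeta)$ a.s.
\end{theorem}

If $\log W$ is Gaussian with variance $\sigma^2\le\log4$, then
$\phi(s)=s+\gamma s(1-s)$ with $\gamma=\sigma^2/\log4$, which is the classical
KPZ polynomial. For a different example, take $W=\frac72U^{5/2}$ with $U$
uniform in $[0,1]$. This weight is subcritical and $\E[W^{-2/5}]=\infty$, so even
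the dimension formula
\[
\zeta_0=\log_2(1+5\zeta/2)-\zeta\log_2(7/4)
\]
lies outside the scope of \cite{BS,BKNSW}.

For the rest of the section, fix $s\in(0,1)$ and put $t:=\phi(s)$. Implied
constants depend only on $s$ and the law of $W$.

Our substitute for negative moments is the following observation. A point with
many $1$'s among its binary digits has many independent intervals to its left,
and these are unlikely all to be light. For $J\in\II_k$, let
$J_0\supset\dots\supset J_k=J$ be its ancestors, and let $z_j(J)$ be the number
of $i\in\{1,\dots,j\}$ with $J_i=J_{i-1}^+$. Clearly
\begin{equation}\label{e.count}
\sum_{J\in\II_k}\eps^{2z_j(J)}=(1+\eps^2)^j\,2^{k-j}.
\end{equation}

\begin{lemma}\label{l.tau}
Let $\eps\in(0,1)$, and choose $c\in(0,1]$ with $\P[\ell<c]\le\eps$. For every
$J\in\II_k$ there is a random $\tau\in\{0,\dots,k\}$, independent of
$(W_{J_0},\dots,W_{J_{k-1}},\ell_J)$, such that
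$\P[\tau=j]\le\eps^{z_j(J)-1}$, and $F(\inf J)\ge c\,Q_{J_\tau}$ when $\tau<k$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $i\in\{1,\dots,k-1\}$ for which $J_i$ is a right half
whose sibling $I$ has $\ell_I\ge c$. Put $\tau:=k$ if there is none. These
siblings are disjoint from each other and from $J$. This gives the independence,
and also $\P[\tau\ge j]\le\eps^{z_{j-1}(J)}$ for $j\ge1$. If $\tau<k$, the
sibling of $J_\tau$ lies to the left of $J$ and has mass at least
$c\,Q_{J_\tau}$.
\end{proof}

\begin{lemma}\label{l.H}
For $J\in\II$, set $H(J):=\E\bigl[F(\sup J)^s-F(\inf J)^s\bigr]$. There is a
$\kappa<1$ such that
\[
\Bigl(\sum_{J\in\II_k}H(J)^2\Bigr)^{1/2}\le O(1)\,\kappa^k\,2^{-tk/2}.
\]
\end{lemma}

\begin{proof}
Choose $p\in(s,1)$ with $\phi(p)>(1+t)/2$, and $\eps\in(0,1)$ with
$1+\eps^2<2^t$. For $u,v>0$, the difference $(u+v)^s-u^s$ is at most $v^s$ and
at most $v\,u^{s-1}$. Hence it is also at most $v^pu^{s-p}$. Take $u=F(\inf J)$
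and $v=Q_J\ell_J$. We use the bound $v^s$ when $\tau=k$, and the bound
$v^p(c\,Q_{J_j})^{s-p}$ when $\tau=j<k$. Since
\[
\E\bigl[Q_J^p\,Q_{J_j}^{s-p}\bigr]=2^{-tj-\phi(p)(k-j)},
\]
Lemmas \ref{l.bg} and~\ref{l.tau} give
\[
H(J)\le O(1)\sum_{j=0}^k\eps^{z_j(J)}\,2^{-tj-\phi(p)(k-j)}.
\]
By~\eqref{e.count} and the triangle inequality, the norm in question is at most
\[
O(1)\sum_{j=0}^k\bigl((1+\eps^2)^{1/2}\,2^{-t}\bigr)^j
\bigl(2^{1/2-\phi(p)}\bigr)^{k-j}.
\]
Both bases are strictly smaller than $2^{-t/2}$.
\end{proof}

\begin{theorem}\label{t.upper}
For Borel $K$, we have $\E[\Cp_s(K;\rho)]\le O(1)\Cp_t(K)$.
\end{theorem}

\begin{proof}
Let $\psi:\II\to[0,\infty)$ satisfy $\sum_{I\ni x}\psi(I)\ge1$ for every
$x\in K$ that is not a dyadic rational. By Lemma~\ref{l.dual}, it suffices to
bound the expected capacity by $O(1)\sum_I\psi(I)^2|I|^t$.

For intervals $I,J$ with endpoints $a<b$ and $a'<b'$, define
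\[
\Gamma(I,J):=\rho(a,b')^s+\rho(a',b)^s-\rho(a,a')^s-\rho(b,b')^s.
\]
This is symmetric in $I$ and $J$, and nonnegative if $J\subset I$. By concavity
of $u^s$, it is nonpositive if $I$ and $J$ are disjoint. Put
\[
A:=\sum_{I\in\II}\ \sum_{J\in\II,\,J\subset I}\psi(I)\,\psi(J)\,\Gamma(I,J).
\]
Let $\nu$ be a probability measure on $K$ with finite $\rho$-energy. It has no
atoms, so $\sum_I\psi(I)\nu(I)\ge1$. Apply Lemma~\ref{l.fourier} to finite
truncations of $\psi$, and discard the terms from disjoint pairs. This gives
$1\le O(1)\,A\,\EE_s(\nu;\rho)$. Thus $\Cp_s(K;\rho)\le O(1)\,A$.

Suppose that $J\subset I$ and $|J|=2^{-k}|I|$. Let $J'\in\II_k$ be the image of
$J$ when $I$ is rescaled to $[0,1]$, and let $J''$ be the reflection of $J'$
about $1/2$. Scaling and reflection invariance of the cascade give
\[
\E[\Gamma(I,J)]=|I|^t\bigl(H(J')+H(J'')\bigr).
\]
Using Lemma~\ref{l.H} and Cauchy--Schwarz, first in $J$ and then in $I$, we get
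\begin{align*}
\E[A]&\le O(1)\sum_{k\ge0}\kappa^k\sum_I\psi(I)\,|I|^{t/2}
\Bigl(\sum_{J\subset I,\ |J|=2^{-k}|I|}\psi(J)^2|J|^t\Bigr)^{1/2}\\
&\le O(1)\sum_I\psi(I)^2|I|^t.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t.lower}
Let $\nu_0$ be a probability measure on $[0,1]$ with $\EE_t(\nu_0)<\infty$.
There is a random measure $\nu$, carried by the support of $\nu_0$, such that
$\nu[0,1]>0$ a.s., $\E[\nu[0,1]]=1$ and
$\E[\EE_s(\nu;\rho)]\le O(1)\,\EE_t(\nu_0)$.
\end{theorem}

\begin{proof}
As in~\cite{BS}, put $f_n(x):=2^{nt}Q_{I_n(x)}^s$ and $\nu_n:=f_n\nu_0$. For each
$I\in\II$, the sequence $\nu_n(I)$ is a nonnegative martingale. Hence a.s.\
$\nu_n$ converges weakly to a measure $\nu$ carried by the support of $\nu_0$.
Set
\[
\rho_n(x,y):=\rho(x,y)+Q_{I_n(x)}+Q_{I_n(y)}.
\]
The main step is to prove
\begin{equation}\label{e.energy}
\E[\EE_s(\nu_n;\rho_n)]\le O(1)\,\EE_t(\nu_0).
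\end{equation}

We begin with a one-sided quantity,
\[
u_N(y):=\E\bigl[f_N(y)\,(F(y)+Q_{I_N(y)})^{-s/2}\bigr].
\]
Strict concavity gives $\phi(s/2)>t/2$. So we may fix $\eps\in(0,1)$ with
\[
\theta:=(1+\eps^2)^{1/2}\,2^{t/2-\phi(s/2)}<1.
\]
Apply Lemma~\ref{l.tau} to $J=I_N(y)$. In all cases
$F(y)+Q_J\ge c\,Q_{J_\tau}$. Moreover,
$\E[f_N(y)Q_{J_j}^{-s/2}]=2^{j(t-\phi(s/2))}$ for $j\le N$. Therefore
\[
u_N(y)\le O(1)\sum_{j\ge0}\eps^{z_j(I_j(y))}\,2^{j(t-\phi(s/2))}.
\]
Let $\lambda$ be a finite measure on $[0,1]$. By~\eqref{e.count} and
Cauchy--Schwarz,
\[
\int u_N\,d\lambda\le O(1)\sum_{j\ge0}\theta^j
\Bigl(\sum_{J\in\II_j}|J|^{-t}\lambda(J)^2\Bigr)^{1/2}.
\]
Another application of Cauchy--Schwarz gives, uniformly in $N$,
\begin{equation}\label{e.u}
\Bigl(\int u_N\,d\lambda\Bigr)^2\le O(1)\sum_{j\ge0}\theta^j
\sum_{J\in\II_j}|J|^{-t}\lambda(J)^2 .
\end{equation}

Now let $I\in\II_m$ with $m<n$, and let $x\in I^-$, $y\in I^+$. Since $\nu_0$ has
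no atoms, we may assume that neither point is dyadic. Put
$Q:=Q_{I^-}=Q_{I^+}$, and let $w$ be the midpoint of $I$. Define $B^\pm$ by
\[
QB^-=\rho(x,w)+Q_{I_n(x)},\qquad QB^+=\rho(w,y)+Q_{I_n(y)}.
\]
Then $\rho_n(x,y)\ge Q\,(B^-B^+)^{1/2}$. The variable $Q$, the weights inside
$I^-$, and the weights inside $I^+$ are independent. Hence, with $N=n-m-1$,
\[
\E\bigl[f_n(x)f_n(y)\rho_n(x,y)^{-s}\bigr]\le2^{(m+1)t}\,u_N(x')\,u_N(y'),
\]
where $x'=2^{m+1}(w-x)$ and $y'=2^{m+1}(y-w)$. By~\eqref{e.u}, the pairs that are
separated at the midpoint of $I$ contribute at most
\[
O(1)\sum_{j\ge0}\theta^j\sum_{J\in\II_{m+1+j},\ J\subset I}|J|^{-t}\nu_0(J)^2
\]
to the left side of~\eqref{e.energy}. The remaining pairs lie in a common
$I\in\II_n$. For these $\rho_n\ge Q_I$, so they contribute at most
$|I|^{-t}\nu_0(I)^2$. Summing over $I$ gives
$O(1)\sum_{J\in\II}|J|^{-t}\nu_0(J)^2$, and~\eqref{e.energy} follows from
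Lemma~\ref{l.dual}.

We now pass to the limit. Choose $q\in(1,2)$ with $sq/(2-q)<1$, and note that
$\rho_n\le D_n:=\ell+2\ell_n$. By H\"older's inequality,
\[
\E\bigl[\nu_n[0,1]^q\bigr]\le
\E\bigl[\nu_n[0,1]^2D_n^{-s}\bigr]^{q/2}\,
\E\bigl[D_n^{sq/(2-q)}\bigr]^{1-q/2}.
\]
This is bounded in $n$, by~\eqref{e.energy} and Lemma~\ref{l.bg}. Hence
$\E[\nu[0,1]]=1$. The event $\nu[0,1]>0$ is unaffected by changing finitely many
weights, so it has probability $1$.

Finally, along some deterministic subsequence $\max_{I\in\II_n}Q_I\to0$ a.s. For
$\delta>0$, the kernel $(\rho+\delta)^{-s}$ is continuous, and along this
subsequence it is eventually at most $\rho_n^{-s}$. Letting $\delta\to0$ gives
$\EE_s(\nu;\rho)\le\liminf\EE_s(\nu_n;\rho_n)$. Fatou's lemma completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cap}]
The upper bound is Theorem~\ref{t.upper}. If $\nu_0$ is as in
Theorem~\ref{t.lower} and has compact support in $K$, then
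$\nu[0,1]^2\le\Cp_s(K;\rho)\,\EE_s(\nu;\rho)$. So the capacity is a.s.\
positive, and Cauchy--Schwarz gives
\[
1\le O(1)\,\E[\Cp_s(K;\rho)]\,\EE_t(\nu_0).
\]
This is the lower bound. By Frostman's theorem \cite[Chapter 8]{Mat}, the
Hausdorff dimension of a Borel subset of the line is the supremum of the
exponents in $(0,1)$ at which it has positive capacity (and is $0$ if there are
none). Apply this to $K$ and $F(K)$, and use the above for all rational $s$.
\end{proof}

\section{Box and packing dimension}\label{s.box}

In this section the cascade is subcritical and $\E|\log W|<\infty$. Put
$X:=-\log_2(W/2)$ and
\[
v_0:=\phi'(0+)=\E[X],\qquad v_1:=\phi'(1-),\qquad
\Theta(x):=\max_{0\le s\le1}\bigl(\phi(s)-sx\bigr).
\]
Then $0<v_1<v_0<\infty$. On $[v_1,v_0]$, the function $\Theta$ is convex,
nonincreasing and $1$-Lipschitz, and it vanishes only at $v_0$. It satisfies
$1-x\le\Theta(x)\le1$ and $\Theta(v_1)=1-v_1$. By concavity of $\phi$, it agrees
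there with the Cram\'er rate function of $X$, in base $2$. Informally, $\Theta(x)$
is the cost per generation of making $-\log_2Q_I$ grow at speed $x$, and this cost
has to be paid for by the branching of the set.

For a probability measure $\nu$ on $[0,1]$, set
\[
h_\nu(k):=-\log_2\max_{I\in\II_k}\nu(I).
\]
Then $h_\nu(0)=0$ and $0\le h_\nu(k+1)-h_\nu(k)\le1$. A \emph{plan} for a nonempty
set $K\subset[0,1]$ consists of a finitely supported probability measure $\nu$ on
$K$ and speeds $x_1,\dots,x_n\in[v_1,v_0]$, where $n\ge0$. Its \emph{length} and
\emph{value} are
\[
L:=\sum_{j\le n}x_j,\qquad V:=h_\nu(n)-\sum_{j\le n}\Theta(x_j).
\]
It is \emph{$\eta$-admissible} if $\sum_{j\le k}\Theta(x_j)\le h_\nu(k)+\eta$ for
all $k\le n$, and \emph{admissible} if this holds with $\eta=0$. Define the
deterministic quantities
\[
\Lambda_K(R):=\sup\{V:\text{admissible plans with }L\le R\},\qquad
\Delta(K):=\limsup_{R\to\infty}\frac{\Lambda_K(R)}R .
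\]
Let $N(r)$ be the least number of sets of $\rho$-diameter at most $r$ that cover
$K$. Recall that the packing dimension of a set is the infimum, over its
countable covers, of the supremum of the upper box dimensions of the pieces.

\begin{theorem}\label{t.box}
For every nonempty $K\subset[0,1]$, a.s.
\[
\log_2N(2^{-R})=\Lambda_K(R)+o(R)\qquad\text{as }R\to\infty.
\]
Thus the upper and lower box dimensions of $(K,\rho)$ are a.s.\ $\Delta(K)$ and
$\liminf\Lambda_K(R)/R$. If $K$ is Borel, the packing dimension of $(K,\rho)$ is
a.s.
\[
\Delta^*(K):=\inf\Bigl\{\sup_i\Delta(K_i):K\subset\bigcup_{i=1}^\infty K_i\Bigr\}.
\]
\end{theorem}

For $d\in[0,1]$, let $\chi(d)$ be the unique $s\in[0,1]$ such that
\begin{equation}\label{e.chi}
d\,\bigl(1-\phi(s)\bigr)=(1-d)\,v_0\,s .
\end{equation}
The function $\chi$ is continuous and increasing.

\begin{corollary}\label{c.sharp}
Let $d$ and $\zeta$ be the upper box dimensions of $K$ and $(K,\rho)$, or, for
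Borel $K$, their packing dimensions. Then a.s.
\[
\chi(d)\le\zeta\le\phi^{-1}(d).
\]
For both notions of dimension and every $d\in(0,1)$, each bound is attained by a
compact set.
\end{corollary}

The upper bound here is from~\cite{FT}, where the lower bound for box dimension
is $d/v_0$. Since $\phi(s)<v_0s$ for $s>0$, we have
$d/v_0<\chi(d)<\phi^{-1}(d)$ for $0<d<1$. In the Gaussian case,
\eqref{e.chi} reads $d(1-s)(1-\gamma s)=(1-d)(1+\gamma)s$. In general, with
$p=(1-d)/d$,
\[
\chi(d)=\max_{v_1\le x\le v_0}\frac{1-\Theta(x)}{x+p\,v_0},
\]
which is the expression found in~\cite{FT} for the sequence
$\{j^{-p}\}$.\footnote{In the arXiv version of~\cite{FT}, the supremum is written
over a range corresponding to $x>1$. For small $p$ the maximizer is less than
$1$, and the larger range is needed. We derive the value for this sequence
independently below.}

We start the proofs with two ways of modifying a plan.

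\begin{lemma}\label{l.plan}
For $\delta\in(0,v_0-v_1)$ there is a constant $C_\delta\ge1$ such that the
following hold for every plan, every $\eta\ge1$ and every $R\ge0$.
\begin{enumerate}
\item[(a)] Let $k_0$ be the first $k$ with $\sum_{j\le k}\Theta(x_j)\ge\eta$, or
$n$ if there is none. Then $\sum_{j\le k_0}(v_0-x_j)\le\delta n+C_\delta\eta$.
\item[(b)] If the plan is $\eta$-admissible, then
$V-(L-R)_+\le\Lambda_K(R)+v_0+\delta n+C_\delta\eta$. If it is admissible, the
last two terms may be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_{j\le k_0}\Theta(x_j)\le2\eta$, at most $2\eta/\Theta(v_0-\delta)$ of
these speeds are smaller than $v_0-\delta$. This gives (a).

If an admissible plan has $L>R$, remove speeds from the end until the length is
at most $R$. The removed speeds have sum at most $L-R+v_0$. Removing $x_j$ lowers
the value by at most $1-\Theta(x_j)\le x_j$. This proves (b) for admissible plans.
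In an $\eta$-admissible plan, replace $x_1,\dots,x_{k_0}$ by $v_0$. The result is
admissible, its value is no smaller, and (a) bounds the increase in length.
\end{proof}

In the next two proofs, we fix $\delta$ as above and $\eps\in(0,1)$, take $R$
large, and put $b:=\lceil\eps R\rceil$. Implied constants depend only on the law
of $W$ unless indicated. Let $Y$ be a sum of $b$ independent copies of $X$, so
that $\E[2^{-sY}]=2^{-b\phi(s)}$. Since $(K,\rho)$ is isometric to a subset of the
line,
\begin{equation}\label{e.lip}
N(r/a)\le(a+1)\,N(r)\qquad\text{for }a\ge1.
\end{equation}

\begin{theorem}\label{t.boxup}
A.s.\ $\log_2N(2^{-R})\le\Lambda_K(R)+o(R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.plan}(b), we may restrict to integer $R$. Put $r:=2^{-R}$ and
$m:=\lceil1/(\eps v_1)\rceil$. Then $R/v_1\le mb\le O(R)$. Let $T_i$ be the set of
intervals of $\II_{ib}$ that meet $K$.

Cover each point of $K$ by the first interval of $T_0,T_1,\dots,T_m$ that contains
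it and has mass at most $r$. If there is none, cut its interval $I\in T_m$ into at
most $2\mu(I)/r$ pieces of mass at most $r$. This shows that
\[
N(r)\le1+2^{b+1}\sum_{i=0}^m\sum_{I\in T_i}g_i\bigl(\mu(I)/r\bigr),
\]
where $g_i(u):=\min(1,u)$ for $i<m$ and $g_m(u):=u$. Since $\E[\ell]\le1$,
Jensen's inequality gives $\E[g_i(\mu(I)/r)\mid\FF_{ib}]\le g_i(Q_I/r)$. Hence,
outside an event of probability $(m+1)2^{-\eps R}$,
\begin{equation}\label{e.cover}
N(r)\le2^{O(\eps R)}\Bigl(1+\sum_{i=1}^m\sum_{I\in T_i}g_i(Q_I/r)\Bigr).
\end{equation}

We next split $T_i$ into at most $(b+1)^i$ deterministic regular classes. For a
class $U$, let $U_j$ denote its set of ancestors in $\II_{jb}$. Regular means that
there are integers $t_1,\dots,t_i$ such that each member of $U_{j-1}$ contains
between $2^{t_j}$ and $2^{t_j+1}$ members of $U_j$. To obtain the classes, first
sort the members of $T_{i-1}$ by the integer part of $\log_2$ of their number of
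descendants in $T_i$. Then repeat this within each resulting group, one level
higher, and continue up to the root. Later steps keep whole subtrees together,
and so preserve the earlier counts.

For a class $U$, divide a unit mass equally among descendants at each of the $i$
steps, and place the mass of each $I\in U$ at a point of $K\cap I$. The resulting
measure $\nu$ has $h_\nu(jb)\ge t_1+\dots+t_j$. Therefore
\begin{equation}\label{e.Uj}
\#U_j\le2^{h_\nu(jb)+j}.
\end{equation}

Let $G:=[v_1,v_0]\cap(v_1+b^{-1}\mathbb Z)$. Let $\xi$ be the largest point of $G$
not exceeding $Y/b$, or $v_1$ if there is none. Put $Z:=2^{(b\xi-Y)_+}\ge1$. We
claim that
\begin{equation}\label{e.Z}
\E[Z;\,\xi=x]\le2^{1-b\Theta(x)}\qquad\text{for }x\in G.
\end{equation}
For $x=v_1$, this follows from $Z\le2^{1+bv_1-Y}$ and $\Theta(v_1)=1-v_1$. For the
other points, $Z=1$. If $x=\max G$, then $\Theta(x)\le1/b$ and there is nothing to
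prove. Otherwise $Y<bx+1$, and~\eqref{e.Z} is Chernoff's bound.

For $I\in\II_{jb}$, group the generations into blocks of $b$ to write
$Q_I=2^{-(Y_1+\dots+Y_j)}$, with the $Y_l$ independent copies of $Y$. Let
$\xi_l,Z_l$ be the corresponding variables. For $y\in G^j$, set
\[
S(U,y):=\sum_{I\in U_j}Z_1\cdots Z_j\,\mathbf 1\{(\xi_1,\dots,\xi_j)=y\}.
\]
For fixed $\eps$, the number of choices of $i,U,j,y$ is polynomial in $R$. By
\eqref{e.Uj}, \eqref{e.Z} and Markov's inequality, outside an event whose
probability is summable in $R$, all of them satisfy
\begin{equation}\label{e.S}
\log_2S(U,y)\le h_\nu(jb)-b\sum_{l\le j}\Theta(y_l)+2m+\eps R .
\end{equation}

Assume this, and suppose that $y\in G^i$ occurs for some $I\in U$. Then
$S(U,y')\ge1$ for each initial segment $y'$ of $y$. Consider the plan with measure
$\nu$ in which each $y_l$ is repeated $b$ times. By~\eqref{e.S}, it is
$\eta$-admissible with $\eta=b+2m+\eps R=O(\eps R)$. Each $I\in U$ with this $y$
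has $Q_I\le Z_1\cdots Z_i\,2^{-L}$, and so
\[
g_i(Q_I/r)\le Z_1\cdots Z_i\,2^{-(L-R)_+}.
\]
(For $i=m$, this uses $L\ge R$.) By~\eqref{e.S} and Lemma~\ref{l.plan}(b), the
total contribution of these intervals to the sum in~\eqref{e.cover} is at most
\[
2^{V-(L-R)_++O(\eps R)}\le2^{\Lambda_K(R)+O(\delta+C_\delta\eps)R}.
\]
Sum over $i,U,y$ and apply Borel--Cantelli. Then let $\eps\to0$, followed by
$\delta\to0$.
\end{proof}

\begin{theorem}\label{t.boxlow}
A.s.\ $\log_2N(2^{-R})\ge\Lambda_K(R)-o(R)$.
\end{theorem}

\begin{proof}
Put $\eta:=b+\eps R/v_1+\eps R$. We show that
\begin{equation}\label{e.goal}
\log_2N(2^{-R})\ge\Lambda_K(R)-O(\delta+C_\delta\eps)R
\end{equation}
with high probability. This is trivial if $\Lambda_K(R)\le\eta$. Otherwise, take
an admissible plan with $L\le R$ and $V\ge\Lambda_K(R)-1$. It has $n\le R/v_1$.

Take $k_0$ from Lemma~\ref{l.plan}(a), and set $k_i:=k_0+ib$. Let $m$ be maximal
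with $k_m\le n$, so $m\le1/(\eps v_1)$. For $1\le i\le m$, let $y_i$ be the average
of the $x_j$ with $k_{i-1}<j\le k_i$. Put
\[
P_i:=\prod_{l=1}^i\P\bigl[Y\le b(y_l+\eps)\bigr],\qquad P_0:=1.
\]
Cram\'er's theorem \cite[Theorem 2.2.3]{DZ}, applied at the points of a finite
net, shows that $\P[Y\le b(x+\eps)]\ge2^{-b(\Theta(x)+\eps)}$ for all
$x\in[v_1,v_0]$ once $R$ is large. By convexity of $\Theta$,
\[
-\log_2P_i\le\sum_{k_0<j\le k_i}\Theta(x_j)+\eps R/v_1 .
\]
For $i\ge1$, admissibility and the choice of $k_0$ bound the last sum by
$h_\nu(k_i)-\eta$. Since $h_\nu$ is $1$-Lipschitz, we obtain
\begin{align}
2^{h_\nu(k_{i-1})}P_i&\ge2^{\eps R}\qquad(1\le i\le m),\label{e.P1}\\
2^{h_\nu(k_m)}P_m&\ge2^{\Lambda_K(R)-\eta+\eps R-1}\ge2^{\eps R-1}.\label{e.P2}
\end{align}

Call $I\in\II_{k_0}$ \emph{typical} if $-\log_2Q_I\le k_0v_0+\eps R$. With
$X_1,X_2,\dots$ independent copies of $X$, put
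\[
\pi(R):=\P\Bigl[\max_{k\le R/v_1}\sum_{j\le k}(X_j-v_0)>\eps R\Bigr].
\]
With probability at least $1-2\pi(R)$, the typical intervals have total
$\nu$-mass at least $1/2$. Condition on $\FF_{k_0}$, and assume that this happens.

Choose $c>0$ with $q:=\P[\ell\ge c]\ge1/2$. Call $I\in\II_{k_m}$ \emph{good} if its
ancestor in $\II_{k_0}$ is typical, $\ell_I\ge c$, and, for each $1\le i\le m$,
the quantity $-\log_2Q$ increases by at most $b(y_i+\eps)$ between its ancestors
in generations $k_{i-1}$ and $k_i$. Then
\[
M:=\frac1{qP_m}\sum_{I\text{ good}}\nu(I)
\]
has conditional mean at least $1/2$. Intervals with different ancestors in
$\II_{k_0}$ are good independently. Two intervals whose ancestors agree in
generation $k_{i-1}$ but not in generation $k_i$ are both good with probability
at most $(qP_m)^2/P_i$. Such pairs have $\nu\times\nu$-mass at most
$2^{-h_\nu(k_{i-1})}$. By \eqref{e.P1} and~\eqref{e.P2}, the conditional variance
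of $M$ is therefore at most
\[
\sum_{i=1}^m\frac{2^{-h_\nu(k_{i-1})}}{P_i}+\frac{2^{-h_\nu(k_m)}}{qP_m}
\le(m+4)\,2^{-\eps R}.
\]
So $M\ge1/4$, except with probability $2\pi(R)+16(m+4)2^{-\eps R}$.

When $M\ge1/4$, \eqref{e.P2} shows that at least $2^{\Lambda_K(R)-\eta-4}$ good
intervals meet $K$. By Lemma~\ref{l.plan}(a), each has $\mu$-mass at least
$2^{-R-O(\delta+C_\delta\eps)R}$. A set of smaller $\rho$-diameter meets at most
two of them. Together with~\eqref{e.lip}, this proves~\eqref{e.goal}.

The exceptional probabilities are summable along $R_i:=(1+\eps)^i$. Indeed, cut
$X_1,X_2,\dots$ into consecutive blocks of lengths $\lfloor R_i/v_1\rfloor$, and
realize the event defining $\pi(R_i)$ on the $i$th block. This block ends by time
$O_\eps(R_i)$. By the strong law of large numbers, a.s.\ only finitely many of
these independent events occur. Hence $\sum_i\pi(R_i)<\infty$.

Thus a.s.\ \eqref{e.goal} holds for all large $R_i$. By~\eqref{e.lip} and the
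monotonicity of $\Lambda_K$, it then holds for all large $R$. Let $\eps\to0$,
followed by $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.box}]
Only the packing dimension remains. Applying Theorem~\ref{t.boxup} to the pieces
of a deterministic cover shows that it is at most $\Delta^*(K)$.

For the converse we use a standard category argument. Let $0\le s<\Delta^*(K)$,
and write $K=g(\Omega)$ with $\Omega$ Polish and $g$ continuous. Fix a countable
base of $\Omega$. Remove from $\Omega$ every basic open set $U$ with
$\Delta^*(g(U))\le s$. Since $\Delta^*$ is countably stable, the remaining closed
set $\Omega'$ is nonempty, and
\[
\Delta\bigl(g(U\cap\Omega')\bigr)\ge\Delta^*\bigl(g(U\cap\Omega')\bigr)>s
\]
for every basic $U$ that meets $\Omega'$. By Theorem~\ref{t.boxlow}, a.s.\ all of
these countably many sets $g(U\cap\Omega')$ have upper box dimension greater than
$s$ in $\rho$. By Baire's theorem, any countable cover of $K$ by closed sets has a
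member containing one of them. Taking closures does not change box dimension, so
the packing dimension of $(K,\rho)$ is at least $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.sharp}]
The bounds for packing dimension follow from those for $\Delta$ and the formula
for $\Delta^*$. So let $d$ be the upper box dimension of $K$. If $\phi(s)>d$, then
$h_\nu(n)\le\phi(s)n+O(1)$ uniformly in $\nu$. As $\Theta(x)\ge\phi(s)-sx$, every
plan has $V\le sL+O(1)$. This proves the upper bound.

Let $0<d'<d$, $s:=\chi(d')$ and $x:=\phi'(s)$, so that $\Theta(x)=\phi(s)-sx$. For
infinitely many $n$, at least $2^{d'n}$ intervals of $\II_n$ meet $K$. Giving them
equal masses produces a measure with $h_\nu(k)\ge k-(1-d')n$ for $k\le n$. Use
speed $v_0$ for the first $\lceil(1-d')n\rceil$ steps, and speed $x$ for the rest.
This plan is admissible, because $\Theta\le1$. By~\eqref{e.chi},
\[
V\ge d'n\bigl(1-\phi(s)+sx\bigr)=sn\bigl((1-d')v_0+d'x\bigr)=sL+O(1).
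\]
Letting $d'\nearrow d$ proves the lower bound.

By Theorem~\ref{t.cap}, the upper bound is attained by any compact set whose
Hausdorff and upper box dimensions both equal $d$. To attain the lower bound, put
$p:=(1-d)/d$ and $s:=\chi(d)$, so that $1-\phi(s)=p\,v_0s$. Suppose that for every
admissible plan with $L\le R$ there is an $a\ge0$ such that
\begin{equation}\label{e.late}
h_\nu(k)\le\min\bigl(a,(k-pa)_+\bigr)+o(R)\qquad\text{for }k\le n,
\end{equation}
with an error term that is uniform over such plans. We claim that then
$\Delta(K)\le s$.

If $n\le pa$, then $V=o(R)$. Otherwise, admissibility gives
$\sum_{j\le pa}\Theta(x_j)=o(R)$, so Lemma~\ref{l.plan}(a) gives
$\sum_{j\le pa}x_j\ge pa\,v_0-o(R)$. With $u:=\min(a,n-pa)$, we get
\begin{align*}
V&\le u-\sum_{pa<j\le pa+u}\Theta(x_j)+o(R)\\
&\le u\,p\,v_0s+s\sum_{pa<j\le pa+u}x_j+o(R)\le sR+o(R),
\end{align*}
which proves the claim. We give two sets that satisfy~\eqref{e.late}.

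First, let $K$ consist of the sums $\sum_je_j2^{-j}$, $e_j\in\{0,1\}$, in which
$e_j=0$ unless $j\in\bigcup_i\bigl((1-d)\,i!,\,i!\bigr]$. Every nonempty relatively
open subset of this compact set has upper box dimension $d$, so its packing
dimension is also $d$. Given $n\ge1$, let $i$ be maximal with $(1-d)\,i!<n$.
Counting the free digits gives~\eqref{e.late} with $a=d\cdot i!$ and an error of at
most $(i-1)!+1=o(R)$. So this set attains the lower bound for both dimensions.

Second, let $K=\{0\}\cup\{j^{-p}:j\ge1\}$, which has box dimension $d$. Given a
plan, put $a_0:=\lceil dn\rceil$. Split $K$ into the sets
$K_a:=\{j^{-p}:2^a\le j<2^{a+1}\}$, $0\le a<a_0$, and the remainder $K_{a_0}$. Some
$K_a$ has $\nu$-mass at least $1/(a_0+1)$. For $k\le n$, it meets
$O\bigl(2^{\min(a,(k-pa)_+)}\bigr)$ intervals of $\II_k$. Hence~\eqref{e.late}
holds with error $O(\log R)$, and this sequence attains the lower bound for upper
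box dimension.
\end{proof}

\appendix
\section{Background on cascades and energies}

\begin{proof}[Proof of Lemma~\ref{l.bg}]
In the subcritical case, $\E[\ell]\le1$ and $\mu$ has no atoms
\cite[Theorem 2.1]{BS}, so $\max_{I\in\II_n}\mu(I)\to0$ a.s. If $I\in\II_n$ is the
leftmost interval maximizing $Q_I$, then $\mu(I)/Q_I$ has the law of $\ell>0$.
Hence $\max Q_I\to0$ in probability.

Now consider the critical case, where the statements are in~\cite{BKNSW} under
stronger moment assumptions. Here $\max Q_I\le\ell_n\to0$ in probability. Fix
$x>0$. The intervals with $\mu(I)>x$ form a tree whose antichains have at most
$\ell/x$ elements. This tree has finitely many leaves and branch points, so its
width $N_n$ in generation $n$ is eventually equal to some $N$. Therefore
\[
\P[N_n=k\mid\FF_n]\to\mathbf 1\{N=k\}\qquad\text{in }L^1.
\]
Given $\FF_n$, the variable $N_n$ is a sum of independent indicators, whose largest
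mean $p_n$ tends to $0$ in probability. Such a sum is within $p_n$ of a Poisson law
in total variation~\cite{BH}. Thus $\P[N_n=k\mid\FF_n]\le e^{-1}+p_n$ for $k\ge1$.
It follows that $N=0$ a.s., and so $\max\mu(I)\to0$ a.s.

Finally, fix $p<p'<1$ with $p>0$, and let
$M_n(\lambda):=\#\{I\in\II_n:Q_I\ge\lambda\}$. Suppose that
$\E[M_n(\lambda)]\le\lambda^{-p}$ for all $n$ and all $\lambda\in(0,1)$. Integrating
in $\lambda$ would give
\[
2^{n(1-\phi(p'))}=\E\Bigl[\sum_{I\in\II_n}Q_I^{p'}\Bigr]\le\frac{p'}{p'-p}+1,
\]
which is false for large $n$. So we may fix $n$ and $\lambda<1$ such that
$M:=M_n(\lambda)$ has $\E[M]>\lambda^{-p}$. Put $u(q):=1-\E[e^{-q\ell}]$. Since
$\ell=\sum_{I\in\II_n}Q_I\ell_I$,
\[
u(q)\ge\E\bigl[1-(1-u(\lambda q))^M\bigr]=(1+o(1))\,\E[M]\,u(\lambda q)
\qquad\text{as }q\to0.
\]
Hence $u(\lambda q)\le\lambda^pu(q)$ for small $q$, and so
$\P[\ell>1/q]\le2u(q)=O(q^p)$. As $p<1$ was arbitrary, the moments are finite.
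\end{proof}

The dyadic form of the energy in the next lemma is well known; see~\cite{PP}.

\begin{lemma}\label{l.dual}
Let $t\in(0,1)$. With constants depending only on $t$, every finite measure $\nu$
on $[0,1]$ satisfies $\EE_t(\nu)\asymp\sum_{I\in\II}|I|^{-t}\nu(I)^2$. For Borel
$K\subset[0,1]$,
\[
\inf_\psi\sum_{I\in\II}\psi(I)^2|I|^t\le O(1)\Cp_t(K),
\]
where the infimum is over $\psi\ge0$ with $\sum_{I\ni x}\psi(I)\ge1$ at every
nondyadic $x\in K$.
\end{lemma}

\begin{proof}
One inequality in the first claim follows from
$\sum_{I\ni x,y}|I|^{-t}\le O(1)|x-y|^{-t}$. The other follows from
\[
|x-y|^{-t}\le O(1)\sum_{n\ge0}2^{nt}\,\mathbf 1\{|x-y|\le2^{-n}\},
\]
since the set $\{|x-y|\le2^{-n}\}$ has $\nu\times\nu$-mass at most
$3\sum_{I\in\II_n}\nu(I)^2$.

For the second claim we use the duality theorem for $L^2$ capacities
\cite[Sections 2.3 and 2.5]{AH}. Let $g(x,y)\ge0$ be a kernel on
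$\mathbb R\times\mathcal M$, lower semicontinuous in $x$ and measurable in $y$,
where $(\mathcal M,m)$ is a measure space. The theorem states that for Borel $E$,
\begin{multline*}
\inf\Bigl\{\|\psi\|_{L^2(m)}:\psi\ge0,\ \int g(x,y)\psi(y)\,dm(y)\ge1
\text{ on }E\Bigr\}\\
=\sup\Bigl\{\nu(E):\operatorname{supp}\nu\subset E,\
\Bigl\|\int g(x,\cdot)\,d\nu(x)\Bigr\|_{L^2(m)}\le1\Bigr\}.
\end{multline*}
Take $\mathcal M=\II$, $m\{I\}=|I|^t$ and
$g(x,I)=|I|^{-t}\,\mathbf 1\{x\in\operatorname{int}I\}$, and let $E$ be the set of
nondyadic points of $K$. By the first claim, the square of the supremum is at most
$O(1)\Cp_t(K)$.
\end{proof}

\begin{lemma}\label{l.fourier}
Let $s\in(0,1)$, and let $\Gamma$ be as in the proof of Theorem~\ref{t.upper}. If
$\EE_s(\nu;\rho)<\infty$ and $\psi:\II\to[0,\infty)$ has finite support, then
\[
\Bigl(\sum_I\psi(I)\nu(I)\Bigr)^2\le
C_s\,\EE_s(\nu;\rho)\sum_{I,J}\psi(I)\,\psi(J)\,\Gamma(I,J),
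\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the image of $\nu$ under $F$, and put
$g:=\sum_I\psi(I)\mathbf 1_{F(I)}$. As $\lambda$ has no atoms and $g$ is bounded
with finitely many discontinuities, $\int g\,d\lambda$ is the limit of the
integrals of Gaussian mollifications of $g$. Parseval's identity and
Cauchy--Schwarz give
\[
\Bigl(\int g\,d\lambda\Bigr)^2\le O(1)
\int|\hat\lambda(\xi)|^2|\xi|^{s-1}\,d\xi\ \int|\hat g(\xi)|^2|\xi|^{1-s}\,d\xi .
\]
The first integral is a constant multiple of $\EE_s(\lambda)=\EE_s(\nu;\rho)$, by
\cite[Lemma 12.12]{Mat}. For the second, expand the square using
\[
\widehat{\mathbf 1_{[a,b]}}(\xi)=\frac{e^{-ia\xi}-e^{-ib\xi}}{i\xi},\qquad
\int\frac{1-\cos u\xi}{|\xi|^{1+s}}\,d\xi=c_s|u|^s .
\]
The result is $c_s\sum_{I,J}\psi(I)\psi(J)\Gamma(I,J)$.
\end{proof}

\end{document}
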